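\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,fullpage,hyperref}

\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator{\dtw}{DTW}
\DeclareMathOperator{\col}{col}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\title{A Short Proof of the One-Way Communication Bound\\ for Dynamic Time Warping Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Braverman, Charikar, Kuszmaul, Woodruff and Yang that an $\alpha$-approximation to the Dynamic Time Warping (DTW) distance between strings of length $n$ costs $\widetilde{\Theta}(n/\alpha)$ bits of one-way communication. We recover their upper bounds, with the same logarithmic factors, for every metric of polynomial size and aspect ratio. In our protocol, Bob computes an upper bound on the distance at each scale that he can decode, and outputs the smallest. The analysis is self-contained. It needs no tree embedding, no comparison with edit distance, and no intermediate gap problem. It also removes a factor of $\log\log\log n$ from their bounds for separable metrics.
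\end{abstract}

\section{Introduction}\label{sec:intro}

Dynamic Time Warping (DTW) compares two sequences after letting each of them repeat its entries. It originates in speech recognition \cite{SC78} and is now a standard way to compare time series. Its time complexity has been studied closely, including in the low-distance regime and under approximation \cite{Kus19,BGK26,Wan26}.

This paper concerns its \emph{one-way communication complexity}. Alice holds a string $x$ and Bob holds a string $y$, each of length at most $n$. After one message from Alice, Bob must estimate $\dtw(x,y)$ within a factor $\alpha$. Braverman, Charikar, Kuszmaul, Woodruff and Yang \cite{BCKWY19} showed that $\widetilde{O}(n/\alpha)$ bits suffice and that $\Omega(n/\alpha)$ bits are needed.

Their upper bound is a chain of reductions. They compare DTW with edit distance, and combine a document exchange protocol \cite{IMS05} with a list of long runs to solve a ``bounded'' version of the problem. With this they solve a gap problem over well-separated tree metrics. They then reduce approximation to the bounded and gap problems, and finish with the tree embedding theorem of Fakcharoenphol, Rao and Talwar \cite{FRT04}. A second argument, in their Appendix B, uses random partitions in place of trees. It keeps the rest of the chain, adds amplification and a binary search, and loses a factor of $\log\log\log n$. We know of no other proof.

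\subsection{Our Results}

We replace the chain by one protocol, which we analyze directly. It yields the main upper bound of \cite{BCKWY19} in both its efficient and its inefficient form (Theorem~\ref{thm:main}). It also yields their extension to $\sigma$-separable metrics without the factor $\log\log\log n$ (Theorem~\ref{thm:extended}). That factor therefore disappears from their corollaries for the integers, $\ell_p$ spaces and doubling metrics as well.

All the reasoning about correspondences is in one short deterministic lemma (Lemma~\ref{lem:scale}). We also use two known tools, a random partition and a document exchange protocol, and we prove both in full. To complete the $\widetilde{\Theta}(n/\alpha)$ theorem, we give a brief analysis of the hard instances of \cite{BCKWY19} (Theorem~\ref{thm:lower}), quoting only the classical lower bound for INDEX. We do not revisit their results on linear sketches or on small error probabilities. Table~\ref{tab:res} lists the bounds.

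\begin{table}[htb]
\renewcommand{\arraystretch}{1.2}
\centering
\begin{tabular}{cccc}
\hline\hline
Metric Space & Communication Bound & Relative to \cite{BCKWY19} & Theorem\\
\hline
Finite & $O(n/\alpha\cdot\log\alpha\cdot\log^3 n)$ & same & \ref{thm:main}\\
$\sigma$-separable & $O(\sigma n/\alpha\cdot\log\alpha\cdot\log^2 n)$ & saves $\log\log\log n$ & \ref{thm:extended}\\
At least three points & $\Omega(n/\alpha)$ & same & \ref{thm:lower}\\
\hline
\end{tabular}
\caption{The upper bounds are for polynomial-time protocols over metrics of polynomial size and aspect ratio. With unlimited time, the factor $\log\alpha$ is not needed.}
\label{tab:res}
\end{table}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:overview} states the theorems, explains the ideas and identifies those that are borrowed. Sections~\ref{sec:upper} and~\ref{sec:lower} contain the proofs.

\section{Preliminaries}\label{sec:prelim}

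Both players know a finite metric space $(\Sigma,d)$. We scale it so that its least nonzero distance is $1$. Its diameter $\Delta$ is then its \emph{aspect ratio}. The set $\Sigma^{\le n}$ consists of the nonempty strings of length at most $n$, where $n\ge2$. Substrings are contiguous. In asymptotic bounds, $\log\alpha$ stands for $\max(1,\log\alpha)$.

\paragraph{Dynamic Time Warping Distance}
A \emph{run} is a maximal substring whose letters are all equal. The \emph{collapse} $\col(x)$ keeps one letter from each run of $x$. An \emph{expansion} of $x$ is obtained by writing each letter of $x$ one or more times, or equivalently by lengthening some of its runs.

\begin{defn}
A \emph{correspondence} between $x$ and $y$ consists of an expansion $\bar x$ of $x$ and an expansion $\bar y$ of $y$ of the same length. Its \emph{edges} are the pairs $(\bar x_i,\bar y_i)$, and its \emph{cost} is $\sum_i d(\bar x_i,\bar y_i)$. The least cost of a correspondence is $\dtw(x,y)$.
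\end{defn}

Each edge joins a position of $x$ to a position of $y$. An edge that joins the same two positions as its predecessor can be deleted, so some optimal correspondence has at most $2n$ edges. Lengthening the last run of the shorter string shows that $\dtw(x,y)\le n\Delta$. The usual dynamic program computes $\dtw(x,y)$ with $O(n^2)$ arithmetic operations.

\paragraph{One-Way Communication Complexity}
The players share public randomness, and the cost of a protocol is the maximum length of Alice's message. A protocol is \emph{$2/3$-accurate} if on every input Bob is correct with probability at least $2/3$. It is \emph{efficient} if both players run in time $\poly(n)$.

\begin{defn}[$\alpha$-DTW]
Let $1\le\alpha\le n$. Alice receives $x\in\Sigma^{\le n}$ and Bob receives $y\in\Sigma^{\le n}$. Bob must output a number $E$ with $\dtw(x,y)\le E\le\alpha\dtw(x,y)$.
\end{defn}

In \cite{BCKWY19} the second inequality is strict. That cannot be achieved when $\alpha=1$ or $\dtw(x,y)=0$, and our protocols achieve it in all other cases.

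\section{Technical Overview}\label{sec:overview}

\paragraph{Complexity Upper Bounds:}
At a scale $r$, the players apply a shared random map $\pi$ to their letters. It moves each letter by at most $r-1$ and usually sends nearby letters to the same point. Write $\pi x$ and $\pi y$ for the resulting strings.

\medskip\noindent{\it Dividing the Run Lengths.}
Alice divides every run length of $\pi x$ by a parameter $\beta\approx\alpha/\log n$ and rounds up, obtaining a string $u$. Suppose that $\pi$ separates the two ends of only $K$ edges of an optimal correspondence. Then $u$ can be assembled from $O(K+n/\beta)$ pieces, each a single letter or a substring of $\col(\pi y)$. This is all that document exchange needs in order to deliver $u$ to Bob. Edit distance plays no role, and long runs need no separate treatment.

\medskip\noindent{\it An Estimate Valid at Every Scale.}
If Bob recovers $u$, he computes
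\[
\beta\cdot\dtw(u,\pi y)+4n(r-1).
\]
The factor $\beta$ pays for the shortened runs, and the additive term pays for the moved letters. This number is at least $\dtw(x,y)$ for every $r$ and every outcome of $\pi$. Bob can therefore take the minimum over all scales, and we need $\pi$ to behave well at just one of them. This is what makes gap problems, amplification and search unnecessary. At $r=1$ the additive term vanishes, so the same protocol handles small distances, including zero.

\begin{thm}[Main Upper Bound]\label{thm:main}
Suppose that $|\Sigma|,\Delta\le\poly(n)$. Then $\alpha$-DTW has an efficient $2/3$-accurate one-way protocol of cost $O(n\alpha^{-1}\log\alpha\log^3 n)$, and an inefficient one of cost $O(n\alpha^{-1}\log^3 n)$.
\end{thm}

One factor of $\log n$ reflects only the quality of $\pi$. Call $\Sigma$ \emph{efficiently $\sigma$-separable} if, for every $\lambda>0$, one can sample in polynomial time a partition of $\Sigma$ into parts of diameter at most $\lambda$ that separates each pair $a,b$ with probability at most $\sigma d(a,b)/\lambda$.

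\begin{thm}[Extended Upper Bound]\label{thm:extended}
Suppose that $|\Sigma|,\Delta\le\poly(n)$ and that $\Sigma$ is efficiently $\sigma$-separable, where $\sigma\ge1$. Then $\alpha$-DTW has an efficient $2/3$-accurate one-way protocol of cost $O(\sigma n\alpha^{-1}\log\alpha\log^2 n)$, and an inefficient one of cost $O(\sigma n\alpha^{-1}\log^2 n)$.
\end{thm}

\noindent{\it Sources of the Ideas.}
From \cite{BCKWY19} we take the ideas of rounding letters by a random partition at each scale, of shortening runs at a multiplicative loss, and of applying document exchange to the result. They in turn relate their rounding to the grid snapping of \cite{DS17}. Lemma~\ref{lem:round} is the partition of Calinescu, Karloff and Rabani \cite{CKR04}, with an integer radius. Lemma~\ref{lem:exchange} is the protocol of Irmak, Mihaylov and Suel \cite{IMS05}, and its inefficient form is the hashing argument of Orlitsky \cite{Orl91}. Counting copied pieces is familiar in that literature \cite{CPSV00,IMS05,MM18}. Taking a minimum of overestimates is also a standard device, which Kuszmaul \cite{Kus19} applies to independent tree embeddings. Our contribution is the estimate above and the direct splitting of $u$ into pieces, which together remove the intermediate problems.

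\paragraph{Complexity Lower Bounds:}
We use the reduction from INDEX given in \cite{BCKWY19}. As observed there, a cheap correspondence must pair every long run with an equal letter (see also \cite{Wan26}). We conclude by noting that the long runs of $x$ must then spell a subsequence of $y$.

\begin{thm}[General Lower Bound]\label{thm:lower}
Let $|\Sigma|\ge3$, and let $d:\Sigma\times\Sigma\to\mathbb{R}_{\ge0}$ vanish exactly on pairs of equal letters, with least nonzero value $1$. The triangle inequality is not required. Then every $2/3$-accurate one-way protocol for $\alpha$-DTW has cost $\Omega(n/\alpha)$. For $\alpha\le n/6$, this holds even for distinguishing $\dtw(x,y)\le1$ from $\dtw(x,y)>\alpha$.
\end{thm}

\section{Upper Bounds}\label{sec:upper}

Throughout this section, $|\Sigma|,\Delta\le\poly(n)$. Subsections~\ref{sec:round} and~\ref{sec:exchange} prove the two known tools, neither of which involves DTW. Subsection~\ref{sec:protocol} gives the protocol.

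\subsection{Rounding the Letters}\label{sec:round}

\begin{defn}
For an integer $r\ge1$, a \emph{$\sigma$-rounding at scale $r$} is a random map $\pi:\Sigma\to\Sigma$, sampleable in polynomial time, such that for all $a,b\in\Sigma$,
\[
d(a,\pi(a))\le r-1\ \text{ always},\qquad\text{and}\qquad \Pr[\pi(a)\ne\pi(b)]\le\sigma\, d(a,b)/r.
\]
\end{defn}

\begin{lem}[Rounding, after \cite{CKR04}]\label{lem:round}
At every scale, $\Sigma$ has a $\sigma$-rounding with $\sigma=2\sum_{j=1}^{|\Sigma|}1/j=O(\log n)$.
\end{lem}

\begin{proof}
Choose a uniformly random order on $\Sigma$ and an independent uniform radius $\rho\in\{0,\dots,r-1\}$. Let $\pi(a)$ be the first point in the order that lies within distance $\rho$ of $a$.

Fix $a\ne b$, and list $\Sigma$ as $z_1,z_2,\dots$ by nondecreasing distance to the set $\{a,b\}$. Let $z_j$ be the first point in the random order that lies within $\rho$ of this set. Then $z_j$ precedes $z_1,\dots,z_{j-1}$ in the random order. If $\pi(a)\ne\pi(b)$, then in addition $z_j$ lies within $\rho$ of exactly one of $a$ and $b$.

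For a fixed $j$, these two events are independent, and the first has probability $1/j$. By the triangle inequality, the second confines $\rho$ to a half-open interval of length at most $d(a,b)$. Such an interval contains at most $\lceil d(a,b)\rceil\le2d(a,b)$ integers, so the second event has probability at most $2d(a,b)/r$. Summing over $j$ proves the lemma.
\end{proof}

\subsection{Recovering a String from Its Pieces}\label{sec:exchange}

For a string $v$, let $W(v)$ consist of all substrings of $v$, including the empty one, and all single letters of $\Sigma$. This set is closed under taking substrings. We say that $u$ \emph{splits into $t$ pieces over $v$} if $u$ is a concatenation of at most $t$ words of $W(v)$.

\begin{lem}[Document Exchange, after \cite{Orl91,IMS05}]\label{lem:exchange}
Let $t\le\poly(n)$ be a positive integer and let $1/\poly(n)\le\delta<1$. Suppose that Alice holds $u\in\Sigma^{\le n}$ and Bob holds $v\in\Sigma^{\le n}$. There is an efficient one-way protocol of cost $O(t\log n\log(2+n/t))$, and an inefficient one of cost $O(t\log n)$, such that with probability at least $1-\delta$:
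\begin{itemize}
\item Bob outputs either $u$ or ``Fail''; and
\item if $u$ splits into $t$ pieces over $v$, he outputs $u$.
\end{itemize}
\end{lem}

\begin{proof}
The set $W=W(v)$ has at most $M=n^2+|\Sigma|+1$ words. Fix a prime $p$ with $n^2M/\delta\le p\le\poly(n)$, and identify the letters with distinct nonzero elements of $\F_p$. For a public uniform $\xi\in\F_p^n$, let $h(s)=\sum_i\xi_is_i$. Two distinct strings of length at most $n$ have the same hash with probability $1/p$.

In the inefficient protocol, Alice sends $t$ independent hashes of $u$. Bob tries all strings of length at most $n$ that split into $t$ pieces over $v$. He outputs one that matches every hash, or ``Fail'' if none does. A wrong string matches with probability at most $M^tp^{-t}\le\delta$.

In the efficient protocol, let $Q\ge1$ be the least power of two with $Qt\ge n$. Alice sends $|u|$. For each $q=Q,Q/2,\dots,1$, she cuts $u$ from the left into blocks $U_1,U_2,\dots$ of length $q$, the last possibly shorter, and sends the sums
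\[
\sum_j j^e\,h(U_j)\in\F_p\qquad(e=0,\dots,2t-1).
\]
There are $O(\log(2+n/t))$ values of $q$, which gives the stated cost.

Bob starts with a blank string of length $|u|$ and performs one round for each $q$, in decreasing order. If more than $2t$ blocks of the round are blank, he outputs ``Fail''. Otherwise he subtracts the terms of the filled blocks from Alice's sums. What remains is a Vandermonde system, with nodes $j$ that are distinct modulo $p$, and he solves it for the hashes of the blank blocks. He then fills each blank block with a word of $W$ of the same length and hash, if there is one.

With probability at least $1-n^2M/p\ge1-\delta$, no nonempty substring of $u$ shares its hash with a different word of $W$. In that case, by induction on the rounds, everything Bob writes is correct, and each round fills all of its blocks that belong to $W$. Single letters belong to $W$, so unless Bob fails he ends with $u$.

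Suppose in addition that $u$ splits into $t$ pieces. The first round has at most $t$ blocks. A block that remains blank after its round is not in $W$, so it straddles a boundary between two pieces. Each round has fewer than $t$ such blocks, so the next round begins with fewer than $2t$ blank blocks. Hence Bob does not fail.
\end{proof}

\subsection{Upper Bound for Finite Metrics}\label{sec:protocol}

Fix inputs $x,y\in\Sigma^{\le n}$ and an optimal correspondence $(\bar x,\bar y)$ between them, of cost $D=\dtw(x,y)$. Let $\beta,r\ge1$ be integers, and let $\pi:\Sigma\to\Sigma$ move each letter by at most $r-1$. We apply $\pi$ to strings letter by letter. Define
\begin{equation}\label{eq:defs}
\begin{aligned}
u&=\text{the string $\pi x$ with each run length $\ell$ replaced by $\lceil\ell/\beta\rceil$},\\
v&=\col(\pi y),\\
E&=\beta\cdot\dtw(u,\pi y)+4n(r-1).
\end{aligned}
\end{equation}
Call edge $i$ \emph{cut} if $\pi(\bar x_i)\ne\pi(\bar y_i)$, and let $K$ be the number of cut edges.

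\begin{lem}[One Scale]\label{lem:scale}
For every such $\pi$:
\begin{enumerate}
\item[(a)] $D\le E$;
\item[(b)] $E\le\beta(D+2rK)+4n(r-1)$;
\item[(c)] $u$ splits into $2(K+n/\beta)+1$ pieces over $v$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Take an optimal correspondence between $u$ and $\pi y$, and write each edge $\beta$ times. Since $\beta\lceil\ell/\beta\rceil\ge\ell$, the result is a correspondence between $\pi x$ and $\pi y$. Thus $\dtw(\pi x,\pi y)\le\beta\dtw(u,\pi y)$. Now take an optimal correspondence between $\pi x$ and $\pi y$ with at most $2n$ edges, and restore the original letters of $x$ and $y$. Each edge gains at most $2(r-1)$ in cost, so $D\le\dtw(\pi x,\pi y)+4n(r-1)\le E$.

(b) Since $\pi x$ is an expansion of $u$, the pair $(\pi\bar x,\pi\bar y)$ is a correspondence between $u$ and $\pi y$. An uncut edge costs nothing in it, and a cut edge $i$ costs at most $d(\bar x_i,\bar y_i)+2r$. Hence $\dtw(u,\pi y)\le D+2rK$.

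(c) The runs of $u$ correspond in order to the runs of $\pi\bar x$. In each run of $u$, mark every letter but the first. Mark the first as well if the corresponding run of $\pi\bar x$ meets a cut edge. Since $\lceil\ell/\beta\rceil-1\le\ell/\beta$, at most $n/\beta+K$ letters are marked.

An unmarked substring $s$ of $u$ takes one letter from each of some consecutive runs. On the edges spanned by these runs, $\pi\bar x$ and $\pi\bar y$ agree. So $s$ is the collapse of a substring of $\pi\bar y$, and is therefore a substring of $\col(\pi\bar y)=v$. The marked letters and the maximal unmarked substrings are the required pieces.
\end{proof}

\begin{prop}[The Protocol]\label{prop:protocol}
Suppose that $\Sigma$ has a $\sigma$-rounding at every scale, where $\sigma\ge1$. Then $\alpha$-DTW has an efficient $2/3$-accurate one-way protocol of cost $O(\sigma n\alpha^{-1}\log\alpha\log^2n)$, and an inefficient one of cost $O(\sigma n\alpha^{-1}\log^2n)$.
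\end{prop}

\begin{proof}
If $\alpha<14\sigma$, Alice can afford the $O(n\log n)$ bits needed to send $x$, and Bob outputs $D$. Otherwise, set
\[
\beta=\lfloor\alpha/(14\sigma)\rfloor,\qquad t=\lceil19n/\beta\rceil=O(\sigma n/\alpha).
\]
The scales are the powers of two $r$ with $1\le r\le1+n\Delta$. Let $L=O(\log n)$ be their number.
\begin{quote}
At each scale, the players sample a public $\sigma$-rounding $\pi$. Alice forms $u$ and Bob forms $v$ as in \eqref{eq:defs}. They run Lemma~\ref{lem:exchange} with fresh randomness and with parameters $t$ and $\delta=1/(12L)$. If Bob obtains a string, he uses it as $u$ to compute $E$. At the end, he outputs the least value that he computed, or $0$ if there is none.
\end{quote}
The message consists of $L$ messages from Lemma~\ref{lem:exchange}. As $n/t\le\alpha$, the two forms of that lemma give the two stated costs, and the first gives an efficient protocol.

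With probability at least $11/12$, the guarantee of Lemma~\ref{lem:exchange} holds at every scale. Every value that Bob computes is then at least $D$, by Lemma~\ref{lem:scale}(a). It remains to find one scale at which he computes a small value.

Let $r\ge1$ be the largest power of two with
\[
n(r-1)\le\sigma\beta D.
\]
It is one of the scales, because $\sigma\beta\le n$ and $D\le n\Delta$. By maximality, $\sigma\beta D<2nr$. At this scale $\E[K]\le\sigma D/r$, so Markov's inequality shows that with probability at least $3/4$,
\[
K\le4\sigma D/r<8n/\beta.
\]
(If $D=0$, then $K=0$ always.) In that event $u$ splits into $18n/\beta+1\le t$ pieces over $v$, by Lemma~\ref{lem:scale}(c), and Bob recovers it. By Lemma~\ref{lem:scale}(b), the value that he computes satisfies
\[
E\le\beta(D+8\sigma D)+4\sigma\beta D\le13\sigma\beta D\le\tfrac{13}{14}\,\alpha D.
\]
His output is therefore correct with probability at least $1-\frac1{12}-\frac14=\frac23$.
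\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:protocol} to the roundings of Lemma~\ref{lem:round}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extended}]
For $r=1$, let $\pi$ be the identity. For $r\ge2$, sample a partition with $\lambda=r-1\ge r/2$, and let $\pi$ send each part to one of its points. In both cases $\pi$ is a $2\sigma$-rounding at scale $r$, so Proposition~\ref{prop:protocol} applies.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In the problem $\mathrm{INDEX}_k$, Alice holds $s\in\{0,1\}^k$, Bob holds $i\in\{1,\dots,k\}$, and Bob must output $s_i$. Every $2/3$-accurate public-coin one-way protocol for it has cost $\Omega(k)$ \cite{KNR99}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
With no message, Bob cannot tell whether $\dtw(x,y)=0$. This settles the case $\alpha>n/6$, so assume that $\alpha\le n/6$. Let $m=\lfloor\alpha\rfloor+1$ and $k=\lfloor n/(3m)\rfloor$, so that $k\ge1$ and $k=\Omega(n/\alpha)$. Choose distinct letters $a,b,c$ with $d(b,a)=1$. Given an instance $(s,i)$ of $\mathrm{INDEX}_k$, the players form the strings of \cite{BCKWY19},
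\[
x=(a^mb^{\ell_1}c^m)\cdots(a^mb^{\ell_k}c^m),\qquad y=(abc)^{i-1}\,ac\,(abc)^{k-i},
\]
where $\ell_j=1$ if $s_j=0$ and $\ell_j=m$ if $s_j=1$. Both have length at most $n$.

If $s_i=0$, then changing the lone $b$ in the $i$-th block of $x$ to $a$ produces an expansion of $y$. Hence $\dtw(x,y)\le1$.

If $s_i=1$, suppose that some correspondence costs less than $m$. Then every run of length $m$ in $x$ meets an edge whose two letters are equal. Choose such an edge for every run of $a$'s, for every run of $c$'s, and for the $i$-th run of $b$'s. In order, these edges spell
\[
w=(ac)^{i-1}\,abc\,(ac)^{k-i}.
\]
Consecutive letters of $w$ differ, so the edges meet strictly increasing positions of $y$, and they embed $w$ in $y$ as a subsequence. Each of $w$ and $y$ contains exactly $k$ copies of $a$ and $k$ copies of $c$. The embedding must therefore send the $i$-th $a$ to the $i$-th $a$, and the $i$-th $c$ to the $i$-th $c$. These are adjacent in $y$ but not in $w$, a contradiction. Hence $\dtw(x,y)\ge m>\alpha$.

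An $\alpha$-approximation is at most $\alpha$ in the first case and exceeds $\alpha$ in the second. Any protocol that separates the two cases solves $\mathrm{INDEX}_k$, and so has cost $\Omega(n/\alpha)$.
\end{proof}

\end{document}
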